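\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
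\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Bertini theorem for Hecke modifications]{A Bertini theorem for Hecke modifications\\ of principal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine Grassmannian of a simple group $G$ maps onto the moduli stack of $G$-bundles over a curve. We show that this map behaves like a general linear projection. A general translate of an arbitrary irreducible subvariety maps birationally onto its image if its dimension is below the number of moduli, and dominantly otherwise. If its dimension is above that number and $G$ is simply connected, the general fiber is irreducible. The maximal rank statement also holds for modifications of every very stable bundle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $X$ of genus $g\ge2$ and a connected almost simple complex group $G$. The stack $\Bun_G$ of $G$-bundles over $X$ is smooth of dimension
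\[ D:=(g-1)\dim G. \]
There are two standard ways to build families of bundles from local data: extensions and modifications. For either one, the basic questions are whether a family has as many moduli as a parameter count predicts, and whether its general member determines the data.

For extensions, these questions concern the Segre invariants
\[ s(E;P)=\min_\sigma\deg N_\sigma , \]
where $P\subset G$ is parabolic and $N_\sigma$ is the normal bundle of a section $\sigma$ of $E/P\to X$. For vector bundles, the general value was found by Hirschowitz \cite{Hir}, and the strata were described in \cite{BPL} and \cite{RT}. Holla and Narasimhan \cite{HN} gave a bound for all $G$; see Hitching--Zamora \cite{HZ} for recent work. Our starting point is the paper \cite{CH} of Choe and Hitching on Lagrangian subbundles. They obtain the sharp bound by showing that certain families of principal parts map to an extension space with maximal rank. In rank four they also show that a general member of a proper stratum has just one maximal Lagrangian subbundle.

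The nonlinear counterpart of a principal part is a Hecke modification. Let $S\subset X$ be finite and nonempty. Write $\cO_x$ for the completed local ring at $x$ and $F_x$ for its fraction field. The modifications at $S$ are parameterized by the affine Grassmannian
\[ \Gr_S=\prod_{x\in S}G(F_x)/G(\cO_x). \]

\begin{proposition}[Drinfeld--Simpson \cite{DS}]\label{DS}
Every $G$-bundle is trivial over $X\setminus S$. Hence the map $u\colon\Gr_S\to\Bun_G$ given by modifying the trivial bundle is surjective. \qed
\end{proposition}

The source of $u$ has infinite dimension, and one would like to know what happens to its finite-dimensional subvarieties. Tyurin \cite{Tyu} parameterized general vector bundles of rank $n$ and degree $ng$ by modifications, and Enriquez and Rubtsov \cite{ER} studied rank two with the points fixed. Wong \cite{Wong} found parameterizations for adjoint groups of types $A_3$, $C_l$ and $D_l$ in even genus. These results concern particular families of modifications of a particular bundle. Here we treat \emph{every} family, placed in general position.

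Let $W\subset\Gr_S$ be an irreducible subvariety. Choose an effective divisor $N$ supported on $S$ such that the congruence subgroup of level $N$ fixes $W$ pointwise. Let $\Bun_N$ be the stack of bundles $E$ with a trivialization $\tau$ over $N$. Modifying $E$ by the points of $W$ gives a map
\[ u_{E,\tau}\colon W\to\Bun_G. \]
By Proposition \ref{DS}, these maps are exactly the restrictions of $u$ to the translates of $W$ under $\prod G(F_x)$. The words ``general'' and ``dominant'' will refer to one connected component at a time. \textbf{We exclude throughout the single case where $g=2$ and $G$ has rank one}; see Remark \ref{sharp}.

\begin{theorem}\label{main}
Let $W\subset \Gr_S$ be any irreducible subvariety, and let $(E,\tau)$ be general in any component of $\Bun_N$.
\begin{enumerate}
\item If $\dim W<D$, then $u_{E,\tau}$ maps $W$ birationally onto its image in the moduli space of stable $G$-bundles.
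\item If $\dim W\ge D$, then $u_{E,\tau}$ is dominant.
\item If $\dim W>D$ and $G$ is simply connected, then the general fiber of $u_{E,\tau}$ is irreducible.
\end{enumerate}
\end{theorem}

No generality is required of $X$, $S$ or $W$. For example, $W$ may be a Schubert variety, a Mirkovi\'c--Vilonen cycle, a torus orbit or a component of an affine Springer fiber.

For the maximal rank statement, the generality of $E$ can be replaced by an explicit condition from the theory of Segre invariants:
\begin{equation}\label{noexcess}
\dim_\sigma\{\text{sections of }E/P\}=\deg N_\sigma-(g-1)\dim (G/P)\quad\text{for all $P$ and $\sigma$}.
\end{equation}
This holds if $E$ is \emph{very stable}, that is, if $\ad E\otimes K_X$ has no nonzero nilpotent section. Indeed, $H^1(N_\sigma)$ is dual to a space of such sections.

\begin{theorem}\label{vs}
Let $E$ be any bundle satisfying \eqref{noexcess}. For every irreducible $W\subset\Gr_S$ and general $\tau$, the map $u_{E,\tau}$ is generically finite if $\dim W\le D$, and dominant if $\dim W\ge D$.
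\end{theorem}

Two modifications with isomorphic results differ by a rational automorphism, also called a \emph{multiplicative Higgs field} \cite{HM}. Let $\mu=(\mu_x)_{x\in S}$ be a collection of dominant cocharacters. Put $|\mu|=\sum_x\la\rho,\mu_x\ra$, where $\rho$ is half the sum of the positive roots. Let $\cL_\mu$ be the stack of pairs $(E,\gamma)$, where $E$ is stable and $\gamma$ is an automorphism of $E|_{X\setminus S}$ with a pole of type $\mu_x$ at each $x\in S$. Our main estimate is the following.

\begin{theorem}\label{loops}
If $0<|\mu|<D$, then $\dim\cL_\mu<D+|\mu|$. If $|\mu|\ge D$, then $\dim\cL_\mu\le2|\mu|$.
\end{theorem}

This is a geometric analogue of the lattice point bound conjectured by Sarnak and Xue \cite{SX}, from whom we borrow the idea of sorting elements by their traces. The deduction of Theorem \ref{main} is modeled on the second moment argument for optimal lifting \cite{GK}, and on Jouanolou's proof of Bertini's theorem \cite{Jou}. For regular semisimple $\gamma$, the relevant local dimensions are known \cite{Chi}. We need all conjugacy classes, and handle them by an isotropy argument inspired by Ginzburg's treatment of the global nilpotent cone \cite{Gin}.

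In \S2 we express the fibers of $u_{E,\tau}$ in terms of the $\cL_\mu$. Theorem \ref{loops} is proven in \S3, Theorem \ref{main} in \S4, and Theorem \ref{vs} in \S5, where we also return to Lagrangian subbundles. Two lemmas, one on a central extension and one on root systems, have their proofs deferred to \S6.

\section{Pairs of modifications}

\subsection{Notation}
Put $q=g-1$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\omega_1,\dots,\omega_r$. A local coordinate on $X$ is denoted by $z$. An element of $G(F_x)$ has \emph{type} $\mu_x$ if it lies in $G(\cO_x)z^{\mu_x}G(\cO_x)$. Its inverse has type $\mu_x^*=-w_0\mu_x$, and $|\mu^*|=|\mu|$.

Let $o\in\Gr_S$ be the base point, $K=\prod G(\cO_x)$ its stabilizer, and $K_N$ the congruence subgroup. Put $n=\dim K/K_N$, so that $\dim\Bun_N=D+n$. The type of a pair $(ho,h'o)$ is that of $h^{-1}h'$. The orbit $\Gr^\mu=Kz^\mu o$ has dimension $2|\mu|$ and connected stabilizers.

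Stable bundles form a dense open substack of $\Bun_G$ of finite type, and satisfy $H^0(\ad E)=0$ \cite{Ram}. Thus $\cL_\mu$ is a Deligne--Mumford stack of finite type, and $\dim\cL_0=D$.

\subsection{Pairs of points of a subvariety}
Let $e=\dim W$, and let $R_\mu\subset W\times W$ be the locus of pairs of type $\mu$. Only finitely many $R_\mu$ are nonempty, and $R_0$ is the diagonal. The next lemma plays the role of Herz's majorization principle in harmonic analysis. It is the reason why $W$ can be arbitrary.

\begin{lemma}\label{herz}
We have $\dim R_\mu\le e+|\mu|$.
\end{lemma}
\begin{proof}
Let $S_\nu$ be the orbit of $z^\nu o$ under the loop group of the unipotent radical of $B$. These orbits partition $\Gr_S$, and $\dim(S_\nu\cap\Gr^\mu)\le|\mu|+|\nu|$ by \cite[Theorem 3.2]{MV}. Here $|\nu|=\sum\la\rho,\nu_x\ra$ may be negative. A component of $R_\mu$ has a dense open subset inside some $S_\nu\times S_{\nu'}$. The fibers of the two projections from this subset to $W$ have dimension at most $|\mu|+|\nu'|-|\nu|$ and $|\mu|+|\nu|-|\nu'|$ respectively. One of these numbers is at most $|\mu|$.
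\end{proof}

\subsection{Isomorphic modifications}
Fix a component of $\Bun_N$. Let $\cH$ be the stack of triples $(E,\tau,w)$ with $(E,\tau)$ in this component, $w\in W$, and $E':=u_{E,\tau}(w)$ stable. Consider the representable map
\[ \pi\colon\cH\to\Bun_N\times\Bun_G,\qquad (E,\tau,w)\mapsto(E,\tau,E'). \]
Let $\cP$ be the fiber product of $\pi$ with itself, and $\cP_\mu$ its part over $R_\mu$.

\begin{lemma}\label{fiber}
The stack $\cH$ is irreducible of dimension $D+n+e$. Each fiber of $\cP_\mu\to R_\mu$ is a fiber bundle over an open and closed substack of $\cL_\mu$, with irreducible fibers of dimension $n-2|\mu|$. Hence
\begin{equation}\label{count}
\dim\cP_\mu\le\min\{e+|\mu|,\,2e\}+\dim\cL_\mu+n-2|\mu|.
\end{equation}
\end{lemma}
\begin{proof}
Write $w=ho$. As $K_N$ fixes $w$, the group $K'=h^{-1}K_Nh$ lies in $K$. It has codimension $n$ there, because $\det\Ad h=1$. Modification by $h$ identifies $\Bun_N$ with the stack of bundles $E'$ with a formal trivialization at $S$, taken modulo $K'$. This is a bundle over $\Bun_G$ with fiber $K/K'$. In particular $\cH$ is nonempty, and the first statement follows.

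Now let $(w,w')\in R_\mu$. The point $p=h^{-1}w'\in\Gr^\mu$ is fixed by $K'$. An isomorphism $E'\to u_{E,\tau}(w')$ is an automorphism $\gamma$ of $E'|_{X\setminus S}$ which, in the given trivialization, sends $o$ to $p$. Such a $\gamma$ has type $\mu$. Conversely, given $(E',\gamma)\in\cL_\mu$, the trivializations in which $\gamma o=p$ form a torsor under the stabilizer $K_p\subset K$. The quotient $K_p/K'$ is irreducible of dimension $n-2|\mu|$. Finally, \eqref{count} follows from Lemma \ref{herz}.
\end{proof}

\section{Upper bound on $\dim\cL_\mu$}

Let $\mu\neq0$, and take an irreducible component of $\cL_\mu$ with its reduced structure. Let $k$ be an algebraic closure of the function field of an \'etale chart. We get a pair $(E,\gamma)$ over $X_k$, and must bound $\trdeg(k/\C)$.

Evaluating the class functions of $G$ at $\gamma$ gives elements of $k(X)$. Let $k_0$ be the smallest algebraically closed field between $\C$ and $k$ such that they all lie in $k_0(X)$. Let $\delta$ be the dimension of the conjugacy class of $\gamma$ at the generic point of $X_k$. Since $\mu\ne0$, the element $\gamma$ is not central, so $\delta>0$. We bound $\trdeg(k/k_0)$ and $\trdeg(k_0/\C)$ in turn.

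\subsection{A symplectic torsion sheaf}
We write $\gamma$ also for $\Ad\gamma$, and $\la\ ,\ \ra$ for the Killing form. Put
\[ \cA=\ad E,\qquad \cA^+=\cA+\gamma\cA,\qquad\cA^-=\cA\cap\gamma\cA. \]
The bundles $\cA^\pm$ are dual to each other, of degrees $\pm2|\mu|$. Let $\cZ$ and $\cI$ be the kernel and image of $1-\gamma\colon\cA\to\cA^+$, and let $\cI^+$ be the saturation of $\cI$. Then $\cZ\subset\cA^-$, and $\cI\cong\cA/\cZ$ and $\cI^+\cong(\cA^-/\cZ)^*$. Therefore
\begin{equation}\label{degs}
\deg\cI+\deg\cI^+=2|\mu|.
\end{equation}
Put $\cT=\cI^+/\cI$. Let $y\in X_k$ be a closed point, with completed local ring $\cO$ and fraction field $F$, and trivialize $E$ near $y$. An element $v$ of the completed stalk of $\cI^+$ can be written as
\[ v=(1-\gamma)\xi=a+b,\qquad \xi\in\fg(F),\quad a\in\fg(\cO),\quad b\in\gamma\fg(\cO). \]
For two such elements, define $\beta(v,v')=\la\xi-a,v'\ra\in F/\cO$.

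\begin{lemma}\label{form}
$\beta$ is a nondegenerate alternating $\cO$-bilinear form on $\cT_y$.
\end{lemma}
\begin{proof}
The element $\xi$ is unique modulo $\cZ\otimes F$, which is orthogonal to $v'$. The element $a$ is unique modulo $\cA^-$, which pairs integrally with $v'$. So $\beta$ is well defined. From $\la\xi-v,\xi-v\ra=\la\xi,\xi\ra$ we get
\[ \la\xi,v\ra=\tfrac12\la v,v\ra\equiv\la a,b\ra\equiv\la a,v\ra \pmod{\cO}, \]
so $\beta$ is alternating. If $v\in\cI$ we may take $a=\xi$, so $\beta$ descends to $\cT_y$. If $\beta(v,\cdot)=0$, then duality gives $\xi-a\in\cA^-+\cZ\otimes F$. Hence $\xi\in\cA+\cZ\otimes F$ and $v\in\cI$.
\end{proof}

\subsection{Deformations with fixed invariants}
A derivation $\partial\in\mathrm{Der}_{k_0}(k)$ acts on $\cO_{X_k}=\cO_X\otimes k$. Choose Zariski local trivializations of $E$, with transition functions $h_{ij}$, in which $\gamma$ is given by $\gamma_i$. Then $v_i=(\partial\gamma_i)\gamma_i^{-1}$ satisfies
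\begin{equation}\label{cocycle}
v_i-\Ad(h_{ij})v_j=(1-\gamma_i)\big((\partial h_{ij})h_{ij}^{-1}\big).
\end{equation}
To study the $v_i$ at the poles of $\gamma$ we use the next lemma, proven in \S6.1.

\begin{lemma}\label{K2}
Let $F$ be a discretely valued field with valuation ring $\cO$. Let $\partial,\partial'$ be derivations of $F$ with common kernel $F_0$, such that $\partial f/f$ and $\partial'f/f$ lie in $\cO$ for all $f\ne0$. For $h_1,h_2\in\SL_m(F)$ with $m\ge3$, put
\[ c(h_1,h_2)=\tr\big(h_1^{-1}(\partial h_1)(\partial'h_2)h_2^{-1}\big)-\tr\big(h_1^{-1}(\partial'h_1)(\partial h_2)h_2^{-1}\big)\in F/\cO. \]
Then there is a function $\psi\colon\SL_m(F)\to F/\cO$, vanishing on $\SL_m(\cO)$ and on $\SL_m(F_0)$, with $\psi(h_1h_2)=\psi(h_1)+\psi(h_2)+c(h_1,h_2)$.
\end{lemma}

\begin{lemma}\label{isotropy}
For each $\partial\in\mathrm{Der}_{k_0}(k)$, the $v_i$ are sections of $\cI^+$ and define a global section of $\cT$. The subsheaf generated by all these sections is isotropic at every point.
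\end{lemma}
\begin{proof}
Work at $y$ and drop the index $i$. Let $\Omega_0$ be an algebraic closure of $k_0(X)$. Each fiber of the quotient of $G$ by conjugation is a finite union of classes. So, over some finite extension $F'=k((z^{1/d}))$ of $F$, we can write
\[ \gamma=h\gamma_0h^{-1},\qquad h\in G(F'),\quad\gamma_0\in B(\Omega_0\cap F'). \]
The derivation $\partial$ extends to $F'$ and kills $\gamma_0$. Hence $v=(1-\gamma)\xi$ with $\xi=(\partial h)h^{-1}$. This $\xi$ may be used to compute $\beta$, since it differs from an $F$-rational choice by an element fixed by $\gamma$. Let $\cO'$ be the valuation ring of $F'$. We mark with a prime the elements attached to a second derivation $\partial'$.

\emph{Case 1: $y\in S$.} Choose $z\in\C(X)$, and write $\gamma=\kappa_1z^{\mu_y}\kappa_2$ with $\kappa_j\in G(\cO)$. Then $v=a+b$, where
\[ a=(\partial\kappa_1)\kappa_1^{-1},\qquad b=\Ad(\kappa_1z^{\mu_y})\big((\partial\kappa_2)\kappa_2^{-1}\big). \]
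So $v\in\cI^+$. As $\partial z=\partial'z=0$, Lemma \ref{K2} applies to $F'$, and we use it through $\Ad\colon G\to\SL(\fg)$. Note that $c$ vanishes if one argument is killed by both derivations. The factorization of $\gamma$ gives
\[ \psi(\gamma)=c(\kappa_1,z^{\mu_y}\kappa_2)=\la a,b'\ra-\la a',b\ra=\la a,v'\ra-\la a',v\ra \]
in $F'/\cO'$. The relation $\gamma h=h\gamma_0$ gives
\[ \psi(\gamma)=-c(\gamma,h)=\la v',\gamma\xi\ra-\la v,\gamma\xi'\ra=\la\xi,v'\ra-\la\xi',v\ra. \]
Comparing, $\beta(v,v')=\beta(v',v)$. Since $\beta$ is alternating, $\beta(v,v')=0$.

\emph{Case 2: $y\notin S$.} Here $\gamma\in G(\cO)$, so $v\in\fg(\cO)$ lies in $\cI^+$, and $\beta(v,v')=\la\xi,v'\ra$. The point $y$ need not be defined over $k_0$. Take $z=f-f(y)$ with $f\in\C(X)$ \'etale at $y$. Then $\partial z\in k$, so $\partial\cO'$ consists of elements of order $>-1$ in $z$. The derivations killing $z$ form a subspace of codimension at most one. An alternating form vanishes if it does so whenever the second argument is in such a subspace. We may therefore assume $\partial'z=0$, so that $\partial'\cO'\subset\cO'$.

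By the Iwasawa decomposition, $h\in\kappa B(F')$ for some $\kappa\in G(\cO')$. Then $\xi=\zeta+\eta$, where $\zeta=(\partial\kappa)\kappa^{-1}$ and $\eta$ lies in the Lie algebra of $\kappa B\kappa^{-1}$. This Borel subgroup contains $\gamma$, so $\la\eta,(1-\gamma)\eta'\ra=0$. Hence
\[ \la\xi,v'\ra=\la\zeta,v'\ra+\la\eta,(1-\gamma)\zeta'\ra=\la\zeta,v'\ra-\la v-(1-\gamma)\zeta,\ \gamma\zeta'\ra. \]
Here $\zeta$ has order $>-1$, while $v$, $v'$ and $\zeta'$ are integral. So $\la\xi,v'\ra$ has order $>-1$. As it belongs to $F$, it lies in $\cO$.

Finally, the $v_i$ glue modulo $\cI$ by \eqref{cocycle}.
\end{proof}

\begin{proposition}\label{vertical}
We have $\trdeg(k/k_0)\le D+|\mu|-q\delta$.
\end{proposition}
\begin{proof}
Let $\cN\subset\cI^+$ be the preimage of the isotropic subsheaf of Lemma \ref{isotropy}. It has rank $\delta$. By Lemma \ref{form}, the length of $\cN/\cI$ is at most half that of $\cT$. So $\deg\cN\le|\mu|$ by \eqref{degs}.

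Formula \eqref{cocycle} defines a $k$-linear map from $\mathrm{Der}_{k_0}(k)$ to the hypercohomology $\mathbb H^1$ of the complex $1-\gamma\colon\cA\to\cN$. If $\partial$ is in the kernel, then the first order deformation of $(E,\gamma)$ along $\partial$ is trivial. As our chart is unramified over $\cL_\mu$, this forces $\partial=0$. Now $\mathbb H^0=0$ since $E$ is stable, and $\mathbb H^2=0$ since $\cA\to\cN$ is generically surjective. Thus
\[ \trdeg(k/k_0)\le\dim\mathbb H^1=\chi(\cN)-\chi(\cA)\le|\mu|-q\delta+D.\qedhere \]
\end{proof}

\subsection{Counting the invariants}
Let $V_i$ be the irreducible representation of the simply connected cover $\tilde G$ with lowest weight $-\omega_i$. Lift $\gamma$ to $\tilde G$ over an algebraic closure of $k(X)$, and let $t_i$ be its trace on $V_i$. Put
\[ \Delta_i=\sum_x\la\omega_i,\mu_x\ra\,x,\qquad a_i=\deg\Delta_i,\qquad\text{so that}\quad\sum a_i=|\mu|. \]
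A modification of type $\mu$ changes the topological type by the class of $\sum\mu_x$ in $\pi_1(G)$. So $\sum\mu_x$ is in the coroot lattice, and the $a_i$ are positive integers.

Let $H(a)$ be the largest value of $h^0$ for a line bundle of degree $a\ge1$. By Riemann--Roch and Clifford's theorem,
\begin{equation}\label{cliff}
H(a)=a-q\ \text{ if }a>2q,\qquad H(a)\le a\ \text{ with equality only if }a\le2.
\end{equation}
Call $J\subset\{1,\dots,r\}$ \emph{sufficient} if every $t_i$ is algebraic over $\C(t_j:j\in J)$.

\begin{lemma}\label{base}
If $J$ is sufficient, then $\trdeg(k_0/\C)\le\sum_{j\in J}H(a_j)$.
\end{lemma}
\begin{proof}
Let $d$ be the degree of $\tilde G\to G$, so that $t_j^d\in k(X)$. Suppose $t_j\neq0$. Elements of $G(\cO)$ lift to $\tilde G(\cO)$, and the exponents of $z^{\mu_x}$ on $V_j$ lie in $-\la\omega_j,\mu_x\ra+\mathbb Z_{\ge0}$. Hence $\frac1d\mathrm{div}(t_j^d)+\Delta_j$ is an effective integral divisor of degree $a_j$. Its class is a $d$-th root of that of $d\Delta_j$, so is defined over $\C$. The function $t_j^d$ is determined by a divisor in this class and a scalar. It is therefore defined over a field of transcendence degree at most $H(a_j)$.

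Let $k_1\subset k$ be the algebraic closure of the compositum of these fields for $j\in J$. All class functions of $\gamma$ are algebraic over $k_1(X)$, which is algebraically closed in $k(X)$. So $k_0\subset k_1$.
\end{proof}

Conjugate the semisimple part of $\gamma$ into $T$. Let $\Phi'$ be the system of roots which are trivial on it, and $l$ the rank of $\Phi'$. Put
\[ \theta=\frac{\#\Phi'+l}{\dim G},\qquad\theta'=\frac{\#\Phi'}{\#\Phi}. \]
Note that $\delta\ge\#\Phi-\#\Phi'$. The following is proven in \S6.2.

\begin{lemma}\label{roots}
\begin{enumerate}
\item For all $i$ we have $a_i\ge2|\mu|/\#\Phi$. If $\mu=\mu^*$, then $a_i\ge3|\mu|/\dim G$.
\item If $l<r$, there is a sufficient set $J$ with $r-l$ elements such that $\sum_{j\in J}a_j\le(1-\theta)|\mu|$.
\item If $0<l<r$, then $\theta>\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{loops}]
By Proposition \ref{vertical}, our component has dimension at most $D+|\mu|+\varepsilon$, where $\varepsilon=\trdeg(k_0/\C)-q\delta$. If $l=r$, then the $t_i$ are constant and $\varepsilon<0$. Assume $l<r$, and take $J$ as in Lemma \ref{roots} (2).

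Suppose first that every $a_i>2q$. Lemma \ref{base} and \eqref{cliff} give
\begin{equation}\label{nonspecial}
\varepsilon\le(1-\theta)|\mu|-q(r-l+\#\Phi-\#\Phi')=(1-\theta)(|\mu|-D).
\end{equation}
As $0\le\theta<1$, both assertions follow in this case.

Suppose next that some $a_i\le2q$. Then $|\mu|\le q\,\#\Phi<D$ by Lemma \ref{roots} (1), and
\[ \varepsilon\le\sum_{j\in J}H(a_j)-(1-\theta')q\,\#\Phi\le(1-\theta)|\mu|-(1-\theta')q\,\#\Phi\le0. \]
If $\varepsilon=0$, then $l=0$ by Lemma \ref{roots} (3); moreover $|\mu|=q\,\#\Phi$, and $H(a_j)=a_j$ for all $j$. Hence $2q\le a_j\le2$ for all $j$. This gives $g=2$ and $\#\Phi=2r$, which is the excluded case. So $\varepsilon<0$.
\end{proof}

\section{Geometry of the general fiber}

\subsection{The largest component of $\cL_\mu$}
In this subsection $G$ is simply connected. We use the following results of Steinberg \cite{St, St2}. The traces on the $V_i$ give the quotient by conjugation $\chi\colon G\to\Aff^r$, and $T\to\Aff^r$ is the quotient by the Weyl group. The regular elements in a fiber of $\chi$ form one class, along which $\chi$ is smooth. Other elements have centralizers of dimension at least $r+2$. Centralizers of semisimple elements are connected.

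\begin{proposition}\label{top}
If $\mu=\mu^*$ and $|\mu|>D$, then $\cL_\mu$ has at most one component of dimension $2|\mu|$.
\end{proposition}
\begin{proof}
By Lemma \ref{roots} (1) we have $a_i>3q$. So $a_i\ge2g$, and each $|\Delta_i|$ is base point free. Taking traces gives a map
\[ \cL_\mu\to\cB:=\bigoplus_iH^0(X,\cO_X(\Delta_i)),\qquad\dim\cB=|\mu|-rq. \]
For a component of dimension $2|\mu|$ we have $\varepsilon\ge|\mu|-D>0$. By \eqref{nonspecial}, this forces $l=0$ and $\trdeg(k_0/\C)=|\mu|-rq$. Such a component therefore dominates $\cB$. It suffices to show that, for general $t\in\cB$, the stack of all pairs $(E,\gamma)$ of type $\mu$ with $\chi(\gamma)=t$ is irreducible or empty. Here we drop the open condition of stability. We follow the usual description of Hitchin fibers by cameral covers; compare \cite{HM} and \cite{Ngo}.

\smallskip\noindent\emph{Step 1. For each $y\in X$, any two elements of $G(F_y)$ of type $\mu_y$ with invariants $t$ are conjugate under $G(\cO_y)$.} Here $\mu_y=0$ for $y\notin S$.

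The discriminant $\prod_{\alpha\in\Phi}(1-\alpha)$ defines a reduced hypersurface in $\Aff^r$. As $\cB$ contains the constants, generic smoothness shows that $t\colon X\setminus S\to\Aff^r$ meets it transversally. On $G$, the discriminant is a sum of minors of $1-\Ad\gamma$ of size $\dim G-r$, so it vanishes at least doubly at irregular elements. Hence for $y\notin S$ both elements have regular reduction. They are then conjugate by Hensel's lemma.

Let $y\in S$ and write $\nu=\mu_y$. Let $L$ be the centralizer of $\nu$, and let $U^\pm$ be the unipotent groups given by the roots which are positive, respectively negative, on $\nu$. After conjugation, $\gamma=z^\nu\kappa$ with $\kappa\in G(\cO_y)$. The coefficient $c_i$ of $z^{-\la\omega_i,\nu\ra}$ in $t_i$ is the trace of the block of $\kappa(0)$ on the lowest $\nu$-eigenspace of $V_i$. By base point freeness, $(c_i)$ is a general point of $\Aff^r$.

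The $c_i$ with $\la\alpha_i,\nu\ra>0$ are the minors whose nonvanishing defines the open cell $U^+LU^-$. So $\kappa=u^+mu^-$ with $u^\pm\in U^\pm(\cO_y)$ and $m\in L(\cO_y)$. Suppose $u^\pm\equiv1$ modulo $z^j$, where $j\ge0$. Conjugating $\gamma$ by $(z^\nu u^+z^{-\nu})^{-1}$ and then by $u^-$ replaces $\kappa$ by an element congruent to $m$ modulo $z^{j+1}$. Passing to the limit, we may assume $\kappa\in L(\cO_y)$. The $c_i$ are now values of class functions of $L$ at $\kappa(0)$. As they are general and $L$ has rank $r$, the element $\kappa(0)$ is regular semisimple in $L$. So $\gamma$ is conjugate under $L(\cO_y)$ into $T(F_y)$. Two elements of $T(F_y)$ with equal invariants are conjugate under the Weyl group, which completes Step 1.

\smallskip\noindent\emph{Step 2. The cameral cover.} Put
\[ \mathcal Y=\{(t,y,s)\in\cB\times(X\setminus S)\times T:\ t(y)=\chi(s)\}. \]
The scheme $\mathcal Y\times_\cB\mathcal Y$ is finite and flat over $\cB\times(X\setminus S)^2$. For $(y_0,y_1)$ in a dense open set $U$, evaluation $\cB\to\Aff^r\times\Aff^r$ is surjective. Over $U$, our scheme is thus an affine bundle over $U\times T\times T$. Hence it is irreducible, and so is the general fiber of $\mathcal Y\to\cB$. Let $Y\to X$ be the smooth projective model of this fiber. It is a Galois cover with group the Weyl group.

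For a root $\alpha$, the locus $\alpha(s)=1$ in $\mathcal Y$ has pure dimension $\dim\cB$. By prescribing $t(y_0)$ and $t(y_1)$, we find a fiber over $\cB$ which is finite and nonempty. So this locus dominates $\cB$. By transversality, $Y$ then has a point over $X\setminus S$ whose inertia group is generated by the reflection $s_\alpha$.

\smallskip\noindent\emph{Step 3. Regluing.} Fix one pair $(E,\gamma)$ over $t$. The centralizer $T_\gamma$ is a torus over $\C(X)$, which becomes $T$ over $\C(Y)$. Any other pair over $t$ is generically isomorphic to $(E,\gamma)$, since $H^1(\C(X),T_\gamma)=0$. By Step 1, it is obtained by regluing $E$ by an adelic point of $T_\gamma$. Each such point is the norm of an adelic point of $T$ over $Y$. Both vanishing statements used here hold because $\C(X)$ and the $F_y$ are $C_1$ fields \cite[X, \S7]{Se}.

An adelic point of $T$ over $Y$ has a degree in the coroot lattice. We claim that points of degree zero suffice. Take a point of $Y$ with inertia $\la s_\alpha\ra$, over $y\notin S$. The element $\alpha^\vee(\sqrt z)$ placed there has degree $\alpha^\vee$ and norm
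\[ \alpha^\vee(\sqrt z)\,\alpha^\vee(-\sqrt z)^{-1}=\alpha^\vee(-1). \]
By Hensel's lemma we may assume $\gamma\in M(\cO_y)$, where $M$ is the centralizer of the semisimple part of $\gamma(y)$. This group has roots $\pm\alpha$, so $\alpha^\vee(-1)$ is central in $M$. It therefore lies in $G(\cO_y)$, and regluing by it changes nothing. The claim follows.

The result of regluing depends only on the class of the adelic point modulo $T(\C(Y))$ and an open subgroup. In degree zero these classes form a product of generalized Jacobians of $Y$. They are all represented by divisors $\sum_i\alpha_i^\vee\otimes(Z_i-Z_i')$, where $Z_i,Z_i'$ are effective of a fixed large degree and avoid $S$ and the ramification. Such divisors form an irreducible variety, over which regluing gives an algebraic family. This family contains every pair over $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Combining \eqref{count} with Theorem \ref{loops}, we get
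\begin{equation}\label{three}
\begin{aligned}
\dim\cP_0&\le D+n+e,\\
\dim\cP_\mu&<D+n+e&&\text{if }0<|\mu|<D,\\
\dim\cP_\mu&\le n+2e&&\text{if }|\mu|\ge D.
\end{aligned}
\end{equation}

(1) If $e<D$, then $\dim\cP_\mu<\dim\cH$ for all $\mu\ne0$. So for general $(E,\tau,w)$, no other point of $W$ gives a bundle isomorphic to $u_{E,\tau}(w)$. In characteristic zero this implies birationality.

(2) If $e\ge D$, then $\dim\cP\le n+2e$. The image of $\pi$ has dimension at least $2\dim\cH-\dim\cP\ge2D+n$. So $\pi$ is dominant.

(3) Let $e>D$. Exactly one $R_\mu$ is dense in $W\times W$. Exchanging the factors shows that $\mu=\mu^*$, and Lemma \ref{herz} gives $|\mu|\ge e>D$. By Lemma \ref{fiber} and Theorem \ref{loops}, any component of $\cP$ of dimension $n+2e$ dominates this $R_\mu$. By Lemma \ref{fiber} and Proposition \ref{top}, there is at most one such component. If the general fiber of $\pi$ were reducible, there would be at least two: the points of a pair could lie on the same component of a fiber, or on different ones. \qed

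\begin{remark}\label{sharp}
Neither restriction in the theorem can be removed. In genus two, the hyperelliptic involution fixes the class of every stable $\SL_2$-bundle. It acts nontrivially on the modifications of type $\alpha_1^\vee$ at a Weierstrass point, so (1) fails. For $G=\mathrm{PGL}_2$, the map $u_{E,\tau}$ factors through the moduli of rank two bundles with fixed determinant. This is a cover of degree $2^{2g}$, so (3) fails.
\end{remark}

\section{Modifications of very stable bundles}

\subsection{Proof of Theorem \ref{vs}}
We show that any loss of dimension under specialization is caused by parabolic reductions. The degenerate isomorphisms below are those of the Drinfeld--Lafforgue--Vinberg compactification \cite{Sch}; we derive what we need directly.

Passing to a subvariety and taking the closure, we may assume that $e\le D$ and $W$ is projective. By \eqref{noexcess}, the bundle $E$ is stable. We now regard $\pi$ as defined on all of $\Bun_N\times W$, using the component of $\Bun_N$ over $E$. Let $Z$ be the closure of its image. By Theorem \ref{main}, $\dim Z=D+n+e$. So the fiber $Z_E$, consisting of pairs $(\tau,E')$, has dimension at least $n+e$.

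We will show that the points of $Z_E$ outside the image of $\pi$ lie in countably many constructible sets of dimension less than $n+e$. Then the map $(\tau,w)\mapsto(\tau,u_{E,\tau}(w))$ has image of dimension $n+e$, and the theorem follows.

\smallskip\noindent\emph{Step 1. Limits of isomorphisms.} Let $(\tau,E')$ be such a point. As $W$ is projective, there are families $(E_t,\tau_t,w_t)$ and $E'_t$ over $\C[[t]]$, specializing to $(E,\tau,w)$ and $E'$, with an isomorphism $f\colon u_{E_t,\tau_t}(w_t)\to E'_t$ over $\C((t))$. Put $E''=u_{E,\tau}(w)$.

Over the completed local ring at the generic point of the special fiber, both bundles are trivial. By the Cartan decomposition we may assume $f=t^\eta$ there, with $\eta$ dominant. If $\eta=0$, then $f$ and $f^{-1}$ extend in codimension one, hence everywhere, and $E'\cong E''$. So $\eta\ne0$.

Let $P\supset B$ and $P^-$ be the opposite parabolics defined by $\eta$. Let $M$ be their common Levi subgroup, and $\fu$ the Lie algebra of the unipotent radical of $P$. Our trivializations give a $P$-reduction of $E''$, a $P^-$-reduction of $E'$, and a rational isomorphism $\bar f\colon E''_M\dashrightarrow E'_M$ of the induced $M$-bundles.

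Let $V$ be an irreducible $G$-module, and $V^0$ the eigenspace for the lowest weight $m$ of $\eta$. On the associated vector bundles $t^{-m}f$ is regular, and its reduction modulo $t$ is the composition
\[ E''(V)\twoheadrightarrow E''_M(V^0)\dashrightarrow E'_M(V^0)\hookrightarrow E'(V). \]
The last map is a subbundle inclusion, so the middle map is regular. Let $\lambda_x\ne0$ be the $M$-dominant type of $\bar f$ at a point where it is not an isomorphism. Then $\lambda_x$ is nonnegative on the lowest weight of every $V$. Hence
\begin{equation}\label{neg}
\la2\rho,\lambda_x\ra\le-1.
\end{equation}

\smallskip\noindent\emph{Step 2. Counting reductions.} Put $d=\deg E''_M(\fu)$. The stack $\Bun_P^d$ of $P$-bundles with this degree has pure dimension $q\dim P-d$. Let $E$ vary for a moment, and consider the data $(E,\tau,w)$ together with a $P$-reduction of $E''$ of degree $d$. By the first paragraph of the proof of Lemma \ref{fiber}, these form a stack of dimension $n+e+q\dim P-d$.

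A reduction of $E''$ is equivalent to one of $E$, of some degree $d_1$. The difference $d-d_1$ is computed on the formal discs at $S$, where all $P$-bundles are trivial. So, for fixed $d_1$, the admissible pairs $(\tau,w)$ form a set of the same dimension over every point of $\Bun_P^{d_1}$. By \eqref{noexcess}, the fiber of $\Bun_P^{d_1}\to\Bun_G$ over our bundle $E$ has dimension at most $\dim\Bun_P^{d_1}-D$. Hence the data over $E$ have dimension at most
\[ n+e+q\dim P-d-D. \]

\smallskip\noindent\emph{Step 3. Counting limits.} For fixed types, the modification $\bar f$ depends on $\sum_x(1+\la2\rho_M,\lambda_x\ra)$ parameters. The stack of $P^-$-bundles inducing $E'_M$ has dimension
\[ q\dim\fu+\deg E'_M(\fu)=q\dim\fu+d+\sum_x\la2\rho-2\rho_M,\lambda_x\ra. \]
Adding the three contributions gives at most $n+e+\sum_x(1+\la2\rho,\lambda_x\ra)$, which is at most $n+e$ by \eqref{neg}. Finally, the map from these data to $(\tau,E')$ is representable. The center of $M$ has positive dimension, and acts freely on its fibers by rescaling $\bar f$. So the image has dimension less than $n+e$. There are countably many choices of $P$, degrees and types. \qed

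\subsection{Lagrangian subbundles of a direct sum}
If $W$ is stable under $K$, then $\tau$ plays no role. Thus a general bundle of the appropriate topological type is a modification of type $\lambda$ of a given very stable bundle exactly when $2|\lambda|\ge D$. For the symplectic group this has the following meaning.

\begin{corollary}
Let $(V,\omega)$ be a very stable $\mathrm{Sp}_{2r}$-bundle, $\Delta$ an effective divisor on $X$, and $(V',\omega')$ a general $\mathrm{Sp}_{2r}$-bundle. Then $(V\oplus V',\omega-\omega')$ has a Lagrangian subbundle $L$ for which $\det(L\to V)$ has divisor $\Delta$ if and only if $\deg\Delta\ge(r+\frac12)(g-1)$.
\end{corollary}
\begin{proof}
Such an $L$ is the graph of a rational isometry. If its type at $x$ is $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$, then $\Delta$ has multiplicity $m=\sum\lambda_i$ at $x$. We have $\la2\rho,\lambda\ra\le2rm$, with equality for $(m,0,\dots,0)$. So the condition is $2r\deg\Delta\ge r(2r+1)(g-1)$.
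\end{proof}

\section{The two deferred proofs}

\subsection{Splitting of a central extension}
We prove Lemma \ref{K2}. By the Leibniz rule, $c$ is a $2$-cocycle. It defines a central extension $\Gamma=\SL_m(F)\times F/\cO$, with product
\[ (h_1,a_1)(h_2,a_2)=(h_1h_2,\ a_1+a_2+c(h_1,h_2)). \]
The cocycle vanishes on the group of unipotent triangular matrices, for any ordering of the basis. Each Steinberg relation among elementary matrices takes place in one of these groups. So lifting each elementary matrix $x$ to $(x,0)$ defines a homomorphism $\mathrm{St}_m(F)\to\Gamma$.

The kernel of $\mathrm{St}_m(F)\to\SL_m(F)$ is generated by Steinberg symbols, which are commutators of lifts of diagonal matrices \cite[\S9]{Mil}. By the hypothesis on logarithmic derivatives, $c$ vanishes on pairs of diagonal matrices. So the symbols map to the identity, and we obtain a homomorphic section $h\mapsto(h,\psi(h))$. On each of $\SL_m(\cO)$ and $\SL_m(F_0)$ we have $c=0$, so $\psi$ is a homomorphism there. Both groups are generated by elementary matrices, so $\psi$ vanishes on them. \qed

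\subsection{Inequalities for root systems}
We prove Lemma \ref{roots}. Put $\nu=\sum\mu_x$ and $A=|\mu|$, and let $d'=\#\Phi'+l$ be the dimension of the semisimple Lie algebra with roots $\Phi'$. Part (2) is trivial for $l=0$, so in (2) and (3) we assume $0<l<r$. These two parts then say that
\begin{equation}\label{goal}
\frac1A\sum_{i\notin J}a_i\ge\frac{d'}{\dim G}\qquad\text{and}\qquad\frac{d'}l<\frac{\dim G}r.
\end{equation}
Outside type $A$ we will show that $a_i\ge3A/\dim G$ for every $\mu$. This implies (1), since $\#\Phi\ge2r$.

The semisimple part of $\gamma$ lies in a subgroup of $T$ of dimension $r-l$ defined over $\C$. So some sufficient set with $r-l$ elements always exists. For classical groups we choose one as follows. Let $y$ run over the distinct eigenvalues of the lift of $\gamma$ in the standard representation, with multiplicities $n_y$. If a $\C$-derivation $\partial$ kills the $m$-th power sum of the eigenvalues, where $m\neq0$, then
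\begin{equation}\label{vdm}
\sum_yn_y\,y^m\,\partial y/y=0.
\end{equation}
This also holds for $m=0$, as the determinant is one. By Vandermonde, $\partial$ kills every $y$ once \eqref{vdm} holds for as many consecutive $m$ as there are eigenvalues outside $\C$. If this happens for every derivation killing the $t_j$ with $j\in J$, then $J$ is sufficient.

\smallskip\noindent\emph{Type $A_r$.} The sequence $0,a_1,\dots,a_r,0$ is concave. Its least interior term is at an end, say $a_1$, and $a_i\le ia_1$. So $A\le a_1r(r+1)/2=a_1\#\Phi/2$. If $\mu=\mu^*$, then $a_i\le\min\{i,r+1-i\}a_1$, and $A\le\lfloor(r+1)^2/4\rfloor a_1\le a_1\dim G/3$. This proves (1).

By concavity, the $r-l$ smallest $a_i$ can be taken to be the first $j$ and the last $j'$, where $j+j'=r-l$. Let $J$ be this set. Its traces determine the power sums for $-j\le m\le j'$. There are $r-l+1$ distinct eigenvalues, so $J$ is sufficient. Now $\sum_{i\notin J}a_i\ge lA/r$ and $d'\le l(l+2)$, which give \eqref{goal}.

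\smallskip\noindent\emph{Types $B_r$, $C_r$ $(r\ge2)$ and $D_r$ $(r\ge4)$.} Write $\nu=(\nu_1,\dots,\nu_r)$ in the usual coordinates, and put $s_i=\nu_1+\dots+\nu_i$. Then $a_i=s_i$, except that $a_r=s_r/2$ in type $B$, and $a_{r-1},a_r=(s_{r-1}\mp\nu_r)/2$ in type $D$. Checking on fundamental coweights gives $A\le a_ir(r+1)/2$ in types $B$ and $C$, and $A\le a_ir(r-1)/2$ in type $D$. In each case $a_i\ge3A/\dim G$. This proves (1). It also gives \eqref{goal} for $l=1$, where $d'=3$.

For $l\ge2$, take $J=\{1,\dots,r-l\}$. Its traces determine the power sums for $|m|\le r-l$. At most $2(r-l)$ distinct eigenvalues differ from $\pm1$, so $J$ is sufficient. The $s_i$ occurring in $A$ are nondecreasing. In types $B$ and $C$ we therefore have
\[ \frac1A\sum_{i\notin J}a_i\ge\frac{2l-1}{2r-1},\qquad d'\le l(2l+1),\qquad\dim G=r(2r+1). \]
In type $D$, where $A=s_1+\dots+s_{r-1}$, we have
\[ \frac1A\sum_{i\notin J}a_i\ge\frac{l-1}{r-1},\qquad d'\le\max\{8,l(2l-1)\},\qquad\dim G=r(2r-1). \]
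Both imply \eqref{goal}.

\smallskip\noindent\emph{Exceptional types.} The coweight $\nu$ is a nonnegative combination of fundamental coweights. From the inverse Cartan matrices \cite[Planches V--IX]{Bou} we get $p\le a_i/A\le p'$ for all $i$, with $p,p'$ as below. The last column gives the largest possible $d'$ for $l=1,\dots,r-1$.
\[
\begin{array}{c|c|c|c|l}
 &\dim G&p&p'&d'\\ \hline
G_2&14&1/3&2/3&3\\
F_4&52&1/8&2/5&3,\,10,\,21\\
E_6&78&1/12&2/7&3,\,8,\,15,\,28,\,45\\
E_7&133&1/17&1/4&3,\,8,\,15,\,28,\,45,\,78\\
E_8&248&1/23&2/9&3,\,8,\,15,\,28,\,45,\,78,\,133
\end{array}
\]
In every row $p\ge3/\dim G$, and for every $l$ we have
\[ \max\{lp,\ 1-(r-l)p'\}\ge d'/\dim G\qquad\text{and}\qquad d'/l<\dim G/r. \]
So (1) holds, and \eqref{goal} holds for any sufficient $J$ with $r-l$ elements. \qed

\end{document}
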